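\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,mathrsfs}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cA}{\mathscr A}
\newcommand{\cC}{\mathscr C}
\newcommand{\cF}{\mathscr F}
\newcommand{\cI}{\mathscr I}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\Tan}{Tan}
\DeclareMathOperator{\Hyp}{Hyp}

\begin{document}
\title[Convergence along Analytic Germs]{On Convergence of Formal Power Series along Analytic Germs}
\author{Claude}
\date{Autonomous unpublished manuscript}

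\begin{abstract}
A formal power series $f(z_1,\dots,z_n)$ converges along a holomorphic germ $\vp:(\CC^d,0)\to(\CC^n,0)$ if $f\circ\vp$ is convergent. Let $X\ni0$ be a countable union of closed complete pluripolar sets, or of pluripolar hulls of compact pluripolar sets, each given in its own ball about the origin. We prove that some divergent series converges along exactly those germs that lie in $X$. The theorems of Ma and Neelon and of Chen and Ma are the case in which $X$ is a cone and the germs are lines. We also prove that the directions tangent to the curves along which a divergent series converges can form any $F_\sigma$ subset of $\PP^{n-1}$, and we characterize the sets of projective hypersurfaces on which a divergent series converges.
\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge2$. A formal power series $f(z_1,\dots,z_n)$ over $\CC$ is called convergent if it is the Taylor series of a function holomorphic near the origin, and divergent otherwise. Its convergence set $\Conv(f)$ consists of the points $[\xi]\in\PP^{n-1}$ for which the series $f(t\xi)$ in one variable converges. By a theorem of Hartogs \cite{Ha}, $f$ is divergent exactly when $\Conv(f)\ne\PP^{n-1}$. A subset of $\PP^{n-1}$ is called a convergence set if it equals $\Conv(f)$ for a divergent $f$. Convergence sets in $\PP^1$ are $F_\sigma$ and polar (Lelong \cite{Le}; see also Abhyankar and Moh \cite{AM}), and Sathaye \cite{Sa} proved the converse. In higher dimensions, convergence sets are pluripolar (Levenberg and Molzon \cite{LM}). Ma and Neelon \cite{MN} showed that all countable unions of closed complete pluripolar sets are convergence sets, and Chen and Ma \cite{CM} extended this to countable unions of pluripolar hulls of compact pluripolar sets.

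These theorems prescribe the behavior of $f$ on lines only, and lines depend on the coordinates. Nonlinear families were considered in \cite{FM}, \cite{FMN} and \cite{Sd}. In particular, Fridman, Ma and Neelon \cite{FMN} extended Sathaye's theorem to certain pencils of smooth hypersurfaces. In this paper we prescribe the behavior of $f$ along all holomorphic germs $\vp:(\CC^d,0)\to(\CC^n,0)$, for all $d$, at once. Let $X\ni0$ be a countable union of closed complete pluripolar subsets of balls about the origin or, more generally, of pluripolar hulls of compact pluripolar sets in such balls. We prove that there is a divergent $f$ such that \emph{$f\circ\vp$ converges if and only if $\vp$ maps a neighborhood of $0$ into $X$}. The set $X$ need not be a cone, and the balls may shrink to the origin. Taking cones and lines, we recover the theorems of \cite{MN} and \cite{CM}. Even for cones, the conclusion is strictly stronger than being a convergence set (Example~\ref{annulus}).

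In view of \cite{Le} and \cite{LM}, one expects a converse: the curves along which a divergent series converges should lie in a pluripolar set. We show that this is false. Let $\Tan(f)$ be the set of directions tangent to these curves; it is the coordinate-free counterpart of $\Conv(f)$. We prove that \emph{for every convergence set $E$ and every $F_\sigma$ set $T\supset E$ in $\PP^{n-1}$ there is a divergent $f$ with $\Conv(f)=E$ and $\Tan(f)=T$}, and that no other pairs occur. We do not obtain a description of all the sets of curves that can occur.

We also determine the sets of irreducible projective hypersurfaces, in particular of hyperplanes, on which a divergent series converges. They are exactly the countable unions of compact sets of logarithmic capacity zero for the natural metric. For the hyperplanes of one pencil this is Sathaye's theorem.

The main results are Theorems~\ref{main}, \ref{tan} and \ref{hyp}. Lacunary sums of high powers of polynomials were used in \cite{LM} and \cite{MN}. We use rational functions instead, with an estimate of the kind familiar from Ostrowski's overconvergence theorem. The curves of Section~5 are built by successive interpolation, in the manner of St\"ackel \cite{St}, so that they meet the poles only at points of indeterminacy. A similar pinching of curves appears in Ivashkovich's nonlinear Levi theorem \cite{Iv}.

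\section{Capacities and Polynomial Hulls}

Write $B(r)$, $B^d(r)$ and $\Delta_r$ for the open balls of center $0$ and radius $r$ in $\CC^n$, $\CC^d$ and $\CC$, and put $\Delta=\Delta_1$. A \emph{ball} in $\CC^n$ always means $B(r)$ with $0<r\le\infty$. A \emph{germ} is a germ of a holomorphic map $\vp:(\CC^d,0)\to(\CC^n,0)$ with $d\ge1$, and a \emph{curve} is a nonconstant germ with $d=1$. A germ \emph{lies in} a set $X$ if it maps some neighborhood of $0$ into $X$. A series $f$ \emph{converges along} $\vp$ if the formal composition $f\circ\vp$ is convergent.

Let $m_q$ be the number of monomials of degree $\le q$ in $n-1$ variables, and let $l_q=(n-1)qm_q/n$ be the sum of their degrees. For a compact set $Y\subset\CC^{n-1}$, let $V_q(Y)$ be the largest modulus of the Vandermonde determinant of these monomials at $m_q$ points of $Y$. The transfinite diameter $\tau(Y)=\lim_q V_q(Y)^{1/l_q}$ exists \cite{Za}, and it vanishes if and only if $Y$ is pluripolar \cite{LT}.

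A compact metric space $(S,\delta)$ has \emph{logarithmic capacity zero} if $\iint\log\delta\,d\mu\,d\mu=-\infty$ for every probability measure $\mu$ on $S$. We need the following form of Evans' theorem \cite{Ev}.

\begin{Lemma}\label{evans}
If $S\neq\emptyset$ has logarithmic capacity zero, then there is a probability measure $\mu$ on $S$ with $\int\log\delta(a,b)\,d\mu(a)=-\infty$ for every $b\in S$.
\end{Lemma}

\begin{proof}
We may assume $\delta\le1$. Let the probability measure $\mu_N$ minimize the energy for the continuous kernel $\kappa_N=\min(N,-\log\delta)$, and let $I_N$ be the minimum. Varying $\mu_N$ towards the point mass at $b$ gives $\int\kappa_N(a,b)\,d\mu_N(a)\ge I_N$. The increasing sequence $\{I_N\}$ is unbounded, since otherwise a weak limit point of $\{\mu_N\}$ would have finite logarithmic energy. Choose $N_i$ with $I_{N_i}\ge2^i$ and put $\mu=\sum_{i\ge1}2^{-i}\mu_{N_i}$.
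\end{proof}

The polynomial hull of a compact set $Q$ is denoted by $\widehat Q$. The following facts are standard.

\begin{Lemma}\label{std}
Let $u$ be plurisubharmonic on a ball $U$.

(i) If $Q\subset U$ is compact, then $u\le\max_Qu$ on $\widehat Q$.

(ii) The function $u$ is the limit of a decreasing sequence of continuous plurisubharmonic functions on $U$.
\end{Lemma}

For (i) see \cite[Theorem 4.3.4]{Ho}, and for (ii) see \cite{FN}.

\begin{Lemma}[Two-constants theorem]\label{two}
Let $\Omega\subset\CC$ be a domain, $D\subset\Omega$ a closed disc, and $N\subset\Omega$ a compact set. There is a $\theta>0$ such that $v\le-\theta$ on $N$ for every subharmonic $v\le0$ on $\Omega$ with $v\le-1$ on $D$.
\end{Lemma}

\section{Local Pluripolar Hulls}

\begin{Definition}
Let $L$ be a compact pluripolar subset of a ball $U$. We denote by $L^*_U$ the set of $z\in U$ such that $u(z)=-\infty$ for every plurisubharmonic $u$ on $U$ with $u=-\infty$ on $L$. A set of the form $L^*_U$ is called a local pluripolar hull.
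\end{Definition}

Local pluripolar hulls are pluripolar, by Josefson's theorem. A set $Y$ is complete pluripolar in $U$ if $Y=\{u=-\infty\}$ for a plurisubharmonic $u\not\equiv-\infty$ on $U$. If such a set is closed in $U$, then it is a countable union of compact sets $L$, each with $L\subset L^*_U\subset Y$. So it is a countable union of local pluripolar hulls.

Given a ball $B$ of rational radius with $L\subset B\Subset U$ and a rational $\theta\in(0,1)$, let $L(B,\theta)$ be the set of $z\in\ol B$ such that $u(z)\le-\theta$ for every continuous plurisubharmonic $u$ on $U$ satisfying
\begin{equation}\label{test}
u\le0\ \text{ on }\ol B,\qquad u\le-1\ \text{ on }L.
\end{equation}
This set is compact. The next lemma is a variant of known descriptions of pluripolar hulls; compare \cite{LP} and \cite[Section 2]{CM}.

\begin{Lemma}\label{exh}
The set $L^*_U$ is the union of the sets $L(B,\theta)$.
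\end{Lemma}

\begin{proof}
Let $z\in\ol B\setminus L^*_U$, and let $v$ be plurisubharmonic on $U$ with $v=-\infty$ on $L$ and $v(z)>-\infty$. Replacing $v$ by $\eps(v-C)$, we may assume that $v<0$ on $\ol B$ and $v(z)>-\theta$. Let $v_j\downarrow v$ as in Lemma~\ref{std}(ii). By compactness $v_j$ satisfies (\ref{test}) for large $j$, and $v_j(z)>-\theta$. Hence $z\notin L(B,\theta)$.

Conversely, suppose that $z\in U$ belongs to no $L(B,\theta)$. Let the balls $B_j\Subset U$ have rational radii, contain $L\cup\{z\}$, and increase to $U$. There are functions $u_j$ satisfying (\ref{test}) for $B_j$, with $u_j(z)>-2^{-j}$. Then $\sum u_j$ is plurisubharmonic on $U$, equal to $-\infty$ on $L$, and finite at $z$.
\end{proof}

For the rest of this section, let $X=\bigcup_mY_m$, where $Y_m=(L_m)^*_{U_m}$, and assume that $0\in X$. Let $X_1,X_2,\dots$ be a list of all the sets $L_m(B,\theta)$. By Lemma~\ref{exh}, $X=\bigcup_i X_i$.

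\begin{Lemma}\label{single}
Every curve that lies in $X$ lies in some $X_i$. Every germ that lies in $X$ lies in some $Y_m$.
\end{Lemma}

\begin{proof}
Let $\gamma$ be a curve lying in $X$, and write $\gamma(t)=t^q\xi(t)$ with $\xi(0)\ne0$. For small $\rho$, we have $\gamma(\Delta_\rho)\subset X$, and $|\gamma|$ increases along each radius of $\Delta_\rho$. By Baire's theorem, $\gamma$ maps a closed disc $D\subset\Delta_\rho$ into some $L_m(B,\theta)$. Choose a ball $B'$ of rational radius with $B\Subset B'\Subset U_m$. The open set $\Omega=\Delta_\rho\cap\gamma^{-1}(B')$ contains $D$ and is star-shaped about $0$. If $u$ satisfies (\ref{test}) for $L_m$ and $B'$, then $u\circ\gamma\le0$ on $\Omega$ and $u\circ\gamma\le-\theta$ on $D$. By Lemma~\ref{two}, $u\circ\gamma\le-\theta'$ on a neighborhood of $0$, where the neighborhood and $\theta'>0$ do not depend on $u$. Thus $\gamma$ lies in $L_m(B',\theta')$.

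Now let $\vp$ be a germ lying in $X$. By the first part, the closed sets
$$\{v\in\CC^d: |v|\le1,\ \vp(tv)\in X_i\text{ for }|t|\le1/l\},$$
where $l$ runs through the large integers, cover the closed unit ball. One of them has interior points. So for some $i$, the set $\vp^{-1}(X_i)$ has interior points in every neighborhood of $0$. Choose $m$ with $X_i\subset Y_m$, and $r$ with $\vp(B^d(r))\subset U_m$. If $u$ is plurisubharmonic on $U_m$ and $u=-\infty$ on $L_m$, then $u\circ\vp=-\infty$ on a nonempty open subset of $B^d(r)$, hence on $B^d(r)$. Thus $\vp(B^d(r))\subset Y_m$.
\end{proof}

\begin{Proposition}\label{convex}
There is a polynomially convex compact set $K$, with $0\in K\subset X$, such that every curve that lies in $X$ lies in $K$.
\end{Proposition}

\begin{proof}
For each $i$ choose $m(i)$ with $X_i\subset Y_{m(i)}$. Choose $r_i\downarrow0$ with $\ol{B(r_i)}\subset U_{m(i)}$, and put
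$$Q_i=\{0\}\cup\bigcup_{l\ge i}\bigl(X_l\cap\ol{B(r_l)}\bigr),\qquad K=\widehat Q_1.$$
Each $Q_i$ is compact, and $\widehat Q_i\subset\ol{B(r_i)}$. By Lemma~\ref{single}, every curve lying in $X$ lies in $K$.

Suppose that $x\in K\setminus X$. Since $x\ne0$, there is an $i$ with $x\in\widehat Q_i\setminus\widehat Q_{i+1}$. Choose a polynomial $P$ with $|P|\le1$ on $Q_{i+1}$ and $|P(x)|>1$. Since $x\in U_{m(i)}\setminus Y_{m(i)}$, there is a plurisubharmonic $u$ on $U_{m(i)}$ with $u=-\infty$ on $X_i$ and $u(x)>-\infty$. We may assume that $u\le0$ on $Q_i$. For small $\eps>0$, the function $\log|P|+\eps u$ is nonpositive on $Q_i$ and positive at $x$. This contradicts Lemma~\ref{std}(i).
\end{proof}

\section{Convergence along Analytic Germs}

Let $\mathscr R$ be the set of quotients $R=G/H$ of polynomials on $\CC^n$ with $G(0)=0$ and $H(0)=1$. Let $\vp:B^d(r)\to\CC^n$ be holomorphic with $\vp(0)=0$. We write $|R\circ\vp|\le1$ if $|G\circ\vp|\le|H\circ\vp|$. Since $H\circ\vp\not\equiv0$, the function $R\circ\vp$ is then holomorphic on $B^d(r)$, even if $\vp$ meets the zeros of $H$.

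\begin{Theorem}\label{rational}
For every nonempty countable set $\cF\subset\mathscr R$ there is a formal power series $f$ with the following property. For every $d\ge1$, every $r\in(0,\infty)$ and every holomorphic $\vp:B^d(r)\to\CC^n$ with $\vp(0)=0$, the series $f\circ\vp$ is the Taylor series of a holomorphic function on $B^d(r)$ if and only if $|R\circ\vp|\le1$ on $B^d(r)$ for all $R\in\cF$.
\end{Theorem}

\begin{proof}
Let $R_j=G_j/H_j$ be a sequence in $\cF$ in which each member occurs infinitely often. Put $p_1=1$. Given $p_1,\dots,p_j$, define polynomials $D_j$, $A_j$ and a number $M_j\ge1$ by
$$D_j=\prod_{i\le j}H_i^{p_i},\qquad A_j=D_j\sum_{i\le j}R_i^{p_i},\qquad M_j=\max_{|z|\le j}(|A_j|+|D_j|),$$
and choose an integer
\begin{equation}\label{gap}
p_{j+1}\ge(j+1)(p_j+\log M_j).
\end{equation}
Since $R_j^{p_j}$ vanishes at $0$ to order at least $p_j$, the sum $f=\sum_jR_j^{p_j}$ is a well-defined formal power series.

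In proving the equivalence we may assume $r=1$. If $|R_j\circ\vp|\le1$ for all $j$, then $|R_j\circ\vp(t)|\le|t|$ by the Schwarz lemma. So $\sum_j(R_j\circ\vp)^{p_j}$ converges locally uniformly on $B^d(1)$, and its Taylor series is $f\circ\vp$.

Conversely, suppose that $f\circ\vp$ is the Taylor series of a holomorphic function $g$ on $B^d(1)$. It suffices to treat $\vp(\rho t)$ for each $\rho<1$, so we may assume that $\vp$ is bounded and that $|g|\le C$, with $C\ge1$. The function $e_j=(D_j\circ\vp)g-A_j\circ\vp$ vanishes at $0$ to order at least $p_{j+1}$. For large $j$ it is bounded by $CM_j$, and hence
$$|e_j(t)|\le CM_j|t|^{p_{j+1}}.$$
From $D_j=D_{j-1}H_j^{p_j}$ and $A_j=A_{j-1}H_j^{p_j}+D_{j-1}G_j^{p_j}$ we obtain
$$(D_{j-1}\circ\vp)(G_j\circ\vp)^{p_j}=e_{j-1}\,(H_j\circ\vp)^{p_j}-e_j.$$
Put $v_j=p_j^{-1}\log|D_{j-1}\circ\vp|$. Taking $p_j$-th roots gives
\begin{equation}\label{roots}
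e^{v_j}|G_j\circ\vp|\le(CM_{j-1})^{1/p_j}|t|\,|H_j\circ\vp|+\bigl(CM_j|t|^{p_{j+1}}\bigr)^{1/p_j}.
\end{equation}
By (\ref{gap}), $(CM_{j-1})^{1/p_j}\to1$. The last term of (\ref{roots}) is at most $C^{1/p_j}(e^{1/(j+1)}|t|)^{p_{j+1}/p_j}$, which tends to $0$ for $|t|<1$.

The function $v_j$ is plurisubharmonic, $v_j(0)=0$, and $v_j\le1/j$ for large $j$. Its mean over $B^d(1)$ is nonnegative, so the mean of $|v_j|$ is at most $2/j$. Fix $R=G/H\in\cF$. Along a subsequence of the indices with $G_j=G$ and $H_j=H$, we have $v_j\to0$ almost everywhere. Then (\ref{roots}) yields $|G\circ\vp|\le|H\circ\vp|$ almost everywhere, hence everywhere.
\end{proof}

\begin{Theorem}\label{poly}
Let $K\ni0$ be a polynomially convex compact set in $\CC^n$. Then there is a formal power series that converges along a germ if and only if the germ lies in $K$.
\end{Theorem}

\begin{proof}
Let $\cF$ consist of the polynomials with coefficients in $\QQ(i)$ that vanish at $0$ and are bounded by $1$ on $K$. If $x\notin K$, there is a polynomial $P$ over $\QQ(i)$ with $|P|<1/2$ on $K$ and $|P(x)|>2$. Then $P-P(0)$ belongs to $\cF$ and has modulus greater than $1$ at $x$. So $K=\bigcap_{R\in\cF}\{|R|\le1\}$, and Theorem~\ref{rational} applies.
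\end{proof}

\begin{Theorem}\label{main}
Let $X=\bigcup_mY_m$ be a countable union of local pluripolar hulls in $\CC^n$, with $0\in X$. Then there is a divergent series $f$ such that, for every germ $\vp:(\CC^d,0)\to(\CC^n,0)$, the following are equivalent:

(i) $f$ converges along $\vp$;

(ii) $\vp$ lies in $X$;

(iii) $\vp$ lies in some $Y_m$.
\end{Theorem}

\begin{proof}
By Lemma~\ref{single}, (ii) and (iii) are equivalent. Take $K$ from Proposition~\ref{convex}, and let $f$ be given by Theorem~\ref{poly}. Since $K\subset X$, (i) implies (ii). If $\vp$ lies in $X$, then for every $v\in\CC^d$ the germ $t\mapsto\vp(tv)$ lies in $K$. So $f\circ\vp$ converges along every line, and it converges by Hartogs' theorem. Finally, $X$ is pluripolar, so the identity germ does not lie in $X$, and $f$ is divergent.
\end{proof}

\begin{Corollary}\label{complete}
For $m=1,2,\dots$, let $Y_m\ni0$ be a closed complete pluripolar subset of a ball $U_m$, for instance a proper analytic subset. Then the conclusion of Theorem~\ref{main} holds for $X=\bigcup_m Y_m$.
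\end{Corollary}

For $E\subset\PP^{n-1}$, let $\tilde E=\{0\}\cup\{z\ne0:[z]\in E\}$ be the cone over $E$. The set $E$ is complete pluripolar if $\tilde E=\{u=-\infty\}$ for a plurisubharmonic $u\not\equiv-\infty$ on $\CC^n$ with $u(\lambda z)=u(z)+\log|\lambda|$. The pluripolar hull of a subset of $\PP^{n-1}$ is the intersection of the complete pluripolar sets that contain it.

\begin{Corollary}\label{cone}
Let $E\subset\PP^{n-1}$ be a countable union of closed complete pluripolar sets or, more generally, of pluripolar hulls of compact pluripolar sets. Then there is a divergent series $f$ that converges along a germ if and only if the germ lies in $\tilde E$. In particular, $\Conv(f)=E$.
\end{Corollary}

\begin{proof}
The pluripolar hull of a compact pluripolar set in $\PP^{n-1}$ is $F_\sigma$ \cite{CM}. So $E$ is the union of a sequence of compact sets $E_m$ whose pluripolar hulls are contained in $E$. Put $L_m=\tilde E_m\cap\ol{B(1)}$. Then $\tilde E_m\subset(L_m)^*_{\CC^n}\subset\tilde E$, and Theorem~\ref{main} applies to $X=\tilde E$.
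\end{proof}

\begin{Example}\label{annulus}
The conclusion of Corollary~\ref{cone} fails for some convergence sets. Let $\chi(s)=(1,s,e^s)$ and $E=\{[\chi(s)]:1<|s|<2\}$. The image of a closed disc under $[\chi]$ is its own projective hull \cite[Section 9]{HL}, and a countable union of compact subsets of $[\chi(\CC)]$ with this property is a convergence set \cite[Section 5]{CM}. Thus $E$ is a convergence set. Suppose that $f=\sum P_j$, with $P_j$ homogeneous of degree $j$, converges along the germs $(t,w)\mapsto t\chi(s+w)$ for $|s|=3/2$. By compactness, $|P_j\circ\chi|\le C^j$ on that circle for $j\ge1$. By the maximum principle, $[\chi(0)]\in\Conv(f)\setminus E$.
\end{Example}

\section{Tangential Convergence Sets}

\begin{Definition}
The tangent direction of a curve $\gamma(t)=t^q\xi(t)$, $\xi(0)\ne0$, is $[\xi(0)]\in\PP^{n-1}$. The tangential convergence set $\Tan(f)$ is the set of tangent directions of the curves along which $f$ converges.
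\end{Definition}

\begin{Proposition}\label{fsigma}
For every $f$, the set $\Tan(f)$ is $F_\sigma$ and contains $\Conv(f)$.
\end{Proposition}

\begin{proof}
The inclusion is clear. For positive integers $q$ and $l$, consider the holomorphic maps $\gamma=t^q\xi:\Delta\to\ol{B(1)}$ such that $|\xi(0)|\ge1/l$ and all coefficients of $f\circ\gamma-f(0)$ have modulus at most $1$. These coefficients are polynomials in those of $\gamma$. So by Montel's theorem the maps form a compact set, on which the tangent direction is continuous. After a substitution $t\mapsto\eps t$, each curve along which $f$ converges belongs to one of these sets.
\end{proof}

A \emph{graph of index $\nu$} is an entire map $a=(a_1,\dots,a_n):\CC\to\CC^n$ with $a(0)=0$ and $a_\nu(t)=t$. Graphs carry the topology of locally uniform convergence. The image of a polynomial graph is an irreducible algebraic curve. A non-polynomial graph lies in no algebraic curve, because an entire algebraic function is a polynomial.

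Fix an integer $k\ge1$, and let $J_ka$ be the Taylor polynomial of $a$ of degree $k$ at $0$.

\begin{Lemma}\label{pin}
For $m=1,2,\dots$, let $T_m$ be a nonempty compact set of polynomial graphs of index $\nu_m$ and degree $\le k$. Then there are polynomials $H_j$ on $\CC^n$ with $H_j(0)=1$, compact sets $\cA_m$ of non-polynomial graphs of index $\nu_m$, and finite sets $\cC_{m,j}$ $(j\ge m)$ of polynomial graphs of index $\nu_m$, with the following properties.

(a) $\{J_ka:a\in\cA_m\}=T_m$.

(b) Every polynomial $H$ with $H(0)=1$ is the locally uniform limit of a subsequence of $\{H_j\}$.

(c) For $a\in\cA_m$ and $j\ge m$, there is a $c\in\cC_{m,j}$ with $|a-c|\le|H_j\circ a|^j$ on $\ol\Delta$.

(d) No zero of $H_j$ lies on two distinct curves among the $c(\CC)$, $c\in\bigcup_{m\le j}\cC_{m,j}$.

(e) If $m$ is fixed and $c_j\in\cC_{m,j}$ for infinitely many $j$, then a subsequence of $\{c_j\}$ converges to a member of $\cA_m$.
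\end{Lemma}

\begin{proof}
Let $\{H^0_j\}$ list, each infinitely often, the polynomials over $\QQ(i)$ that equal $1$ at the origin. We shall take $H_j=(1-\lambda_j)H_j^0+\lambda_j$ with $0\le\lambda_j\le1/j$. This ensures (b).

Put $\|\eta\|_j=\max_{|t|\le j}|\eta(t)|$. Let $c$ be a polynomial graph of index $\nu$, let $W=1+O(t^k)$ be a polynomial in $t$, and let $0<\eps\le\infty$. The \emph{cell} of generation $j$ with data $(c,W,\eps)$ is the set
$$\{c+W\eta:\ \eta:\CC\to\CC^n\text{ entire},\ \eta(0)=0,\ \eta_\nu=0,\ \|\eta\|_j\le\eps\}.$$
It consists of graphs of index $\nu$. It is closed, because by the maximum principle $\eta_i$ converges whenever $W\eta_i$ does. We call $c$ its \emph{center}. Its \emph{shadow} is the set of polynomial graphs $s$ of index $\nu$ and degree $\le k$ with $\|s-J_kc\|_j<\eps$. For each such $s$, the cell contains a graph $a$ with $J_ka=s$, namely $c+W(s-J_kc)$.

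Let $\Sigma_{m,m-1}$ consist of one cell of index $\nu_m$ with $W=1$ and $\eps=\infty$. For $j\ge m$ we construct a finite family $\Sigma_{m,j}$ of cells of generation $j$, whose shadows cover $T_m$ and whose centers $c$ satisfy $J_kc\in T_m$. Each of these cells will be contained in a cell of $\Sigma_{m,j-1}$, and each of its members $a$ will satisfy
\begin{equation}\label{cell}
\begin{gathered}
\|a-c\|_j\le1/j,\qquad |a-c|\le|H_j\circ a|^j\ \text{ on }\ol\Delta,\\
a\text{ has a nonzero Taylor coefficient of order greater than }j.
\end{gathered}
\end{equation}

Suppose that $\Sigma_{m,j-1}$ is given for all $m\le j$. Fix $m\le j$ and $s\in T_m$. Choose a cell of $\Sigma_{m,j-1}$, with data $(c,W,\eps)$, whose shadow contains $s$. Let $e$ be a unit vector with $e_{\nu_m}=0$, and put
$$c'=c+W\cdot(s-J_kc+\beta t^Ne).$$
Here $N>j+k+\deg c$, and $\beta>0$ is so small that $\|s-J_kc+\beta t^Ne\|_{j-1}<\eps$. Then $J_kc'=s$ and $\deg c'>j$. For $0\le\lambda\le1/j$, put
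$$H=(1-\lambda)H^0_j+\lambda,\qquad W'=W\cdot\bigl(1-(1-H\circ c')^k\bigr)^j.$$
Then $W'=1+O(t^k)$. Moreover $W'=W\cdot(H\circ c')^jZ$, where $Z$ is a polynomial in $t$ and $\lambda$. Hence there is a constant $C$, independent of $\lambda$, such that every $a=c'+W'\eta$ with $\|\eta\|_j\le\eps'\le1$ satisfies
$$\|(a-c')/W\|_j\le C\eps',\qquad\|a-c'\|_j\le C\eps',$$
and, on $\ol\Delta$,
$$|a-c'|\le C\eps'|H\circ c'|^j,\qquad|H\circ a-H\circ c'|\le C\eps'|H\circ c'|.$$
If $C\eps'\le2^{-j}$, the last two inequalities give $|H\circ a|\ge|H\circ c'|/2$ and $|a-c'|\le|H\circ a|^j$. By Cauchy's estimate, the coefficient of $a$ of order $\deg c'$ is nonzero when $\eps'$ is small. So we can choose $\eps'>0$, \emph{independent of $\lambda$}, such that the cell of generation $j$ with data $(c',W',\eps')$ is contained in the chosen cell and satisfies (\ref{cell}) with $H$ in place of $H_j$.

The center and the shadow of the new cell do not depend on $\lambda$, and the shadow is an open neighborhood of $s$. For each $m\le j$, select finitely many $s$ such that the corresponding shadows cover $T_m$, and let $\cC_{m,j}$ be the set of their centers. Only finitely many points lie on two distinct curves among the images of all these centers. At each such point $H$ vanishes for at most one $\lambda$. We may therefore fix $\lambda=\lambda_j$ so that (d) holds. This defines $H_j$ and the families $\Sigma_{m,j}$, and completes the induction.

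Let $F_{m,j}$ be the union of the cells of $\Sigma_{m,j}$, and put $\cA_m=\bigcap_{j\ge m}F_{m,j}$. The sets $F_{m,j}$ are closed and decrease with $j$, and $F_{m,j}$ is uniformly bounded on $\ol\Delta_j$. By Montel's theorem $\cA_m$ is compact, and every sequence $a^j\in F_{m,j}$, with $j$ in an infinite set, has a subsequence converging to a member of $\cA_m$. This proves (e). Since the shadows cover $T_m$, it also shows that each $s\in T_m$ equals $J_ka$ for some $a\in\cA_m$. By (\ref{cell}), each $a\in\cA_m$ is a limit of centers, so $J_ka\in T_m$. Thus (a) holds. Finally, (\ref{cell}) gives (c) and shows that no member of $\cA_m$ is polynomial.
\end{proof}

\begin{Theorem}\label{curves}
Let $\cA_m$ be as in Lemma~\ref{pin}, and let $K\ni0$ be a polynomially convex compact set. Then there is a series $f$ that converges along a curve $\gamma$ if and only if either $\gamma$ lies in $K$, or $\gamma=a\circ\psi$ for some $a\in\bigcup_m\cA_m$ and some holomorphic $\psi:(\CC,0)\to(\CC,0)$.
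\end{Theorem}

\begin{proof}
Choose $r_m\in(0,1)$ so that $|a|\le1/m$ on $\Delta_{r_m}$ for all $a\in\cA_m$. Call a pair of integers $(j,M)$ \emph{good} if $1\le M\le j$ and $H_j$ has no zeros on $K\cup\ol{B(1/M)}$. For a good pair, let $I_{j,M}$ be the ideal of polynomials that vanish on all the curves
\begin{equation}\label{list}
c(\CC),\qquad c\in\textstyle\bigcup_{m\le M}\cC_{m,j}.
\end{equation}
Fix finitely many generators of $I_{j,M}$, and let $G$ be one of them. Then $G(0)=0$, and $G/H_j^j$ is bounded on $K\cup\ol{B(1/M)}$. If $a\in\cA_m$ with $m>M$, then $a(\Delta_{r_m})\subset B(1/M)$. If $a\in\cA_m$ with $m\le M$, and $c$ is as in Lemma~\ref{pin}(c), then on $\ol\Delta$
$$|G\circ a|=|G\circ a-G\circ c|\le C|a-c|\le C|H_j\circ a|^j,$$
with $C$ independent of $a$. Hence a nonzero constant multiple $R$ of $G/H_j^j$ satisfies $|R|\le1$ on $K$, and $|R\circ a|\le1$ on $\Delta_{r_m}$ for all $m$ and all $a\in\cA_m$. Let $\cF$ contain one such $R$ for each good pair and each generator. (Good pairs exist, by Lemma~\ref{pin}(b) with $H=1$.) Let $f$ be given by Theorem~\ref{rational}. It converges along all the curves in the statement.

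Conversely, suppose that $f$ converges along a curve $\gamma$ that does not lie in $K$. By Theorem~\ref{rational}, there is an $r>0$ such that $|R\circ\gamma|\le1$ on $\Delta_r$ for all $R\in\cF$. Choose $t_0\in\Delta_r$ with $\gamma(t_0)\notin K$, and a polynomial $P$ with $|P|<1$ on $K$ and $P(\gamma(t_0))=1$. Put $H=(1-P)/(1-P(0))$, and fix $M$ so that $H$ has no zeros on $K\cup\ol{B(1/M)}$.

Let $j\to\infty$ through a subsequence along which $H_j\to H$. For large $j$ the pair $(j,M)$ is good. Since $H\circ\gamma$ equals $1$ at $0$ and vanishes at $t_0$, Hurwitz's theorem gives points $t_j\to t_0$ with $H_j(\gamma(t_j))=0$. The inequalities $|R\circ\gamma|\le1$ now show that $G\circ\gamma$ vanishes at $t_j$ to order at least $j$ for each generator $G$ of $I_{j,M}$, and therefore for each $G\in I_{j,M}$.

In particular, $\gamma(t_j)$ lies on one of the curves (\ref{list}), say $c_j(\CC)$. By Lemma~\ref{pin}(d) it lies on no other. Passing to a subsequence and using Lemma~\ref{pin}(e), we may assume that $c_j\in\cC_{m,j}$ for a fixed $m\le M$, and that $c_j\to a\in\cA_m$. Write $\nu=\nu_m$. Choose a polynomial $G_0$ that vanishes on the other curves (\ref{list}) but not at $\gamma(t_j)$. The components of $G_0(z)(z-c_j(z_\nu))$ belong to $I_{j,M}$. So $\gamma-c_j\circ\gamma_\nu$ vanishes at $t_j$ to order at least $j$. Letting $j\to\infty$, we see that $\gamma-a\circ\gamma_\nu$ vanishes at $t_0$ to infinite order. Hence $\gamma=a\circ\gamma_\nu$.
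\end{proof}

\begin{Theorem}\label{tan}
Let $E$ and $T$ be subsets of $\PP^{n-1}$. There is a divergent series $f$ with $\Conv(f)=E$ and $\Tan(f)=T$ if and only if $E$ is a convergence set and $T$ is an $F_\sigma$ set containing $E$.
\end{Theorem}

\begin{proof}
Necessity follows from Proposition~\ref{fsigma}. For sufficiency, let $E=\Conv(g)$, where $g=\sum P_j$ is divergent and $P_j$ is homogeneous of degree $j$. The set
$$K=\{z:|z|\le1,\ |P_j(z)|\le1\text{ for all }j\ge1\}$$
is compact and polynomially convex, and it contains $0$. If $[\xi]\in E$, then the curve $t\mapsto t\xi$ lies in $K$. If a curve $t^q\xi(t)$ maps $\ol\Delta_r$ into $K$, then $|P_j(\xi(0))|\le r^{-qj}$ by the maximum principle, so its tangent direction belongs to $E$.

If $T$ is empty, use Theorem~\ref{poly}. Otherwise write $T$ as the union of a sequence of nonempty compact sets, the $m$-th of which is contained in a chart $\{\xi_{\nu_m}\ne0\}$. Let $T_m$ be the corresponding set of graphs $t\mapsto t\xi/\xi_{\nu_m}$. Apply Lemma~\ref{pin}, with $k=1$, and then Theorem~\ref{curves}. The tangent direction of $a\circ\psi$ is $[a'(0)]$, so $\Tan(f)=E\cup T=T$. No line has the form $a\circ\psi$, because $a$ is not polynomial. Hence $\Conv(f)=E$. Since $E\ne\PP^{n-1}$, the series $f$ is divergent.
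\end{proof}

\begin{Corollary}
A subset of $\PP^{n-1}$ is the tangential convergence set of a divergent series if and only if it is an $F_\sigma$ set.
\end{Corollary}

\begin{proof}
The empty set is a convergence set, by Theorem~\ref{poly} with $K=\{0\}$.
\end{proof}

\begin{Corollary}
For each $k$ there is a series that diverges along every branch of every algebraic curve through $0$, although every smooth curve through $0$ agrees to order $k$ with a curve along which it converges.
\end{Corollary}

\begin{proof}
In Theorem~\ref{curves}, take $K=\{0\}$ and let the sets $T_m$ exhaust the polynomial graphs of degree $\le k$.
\end{proof}

\begin{Corollary}\label{nonpolar}
There is a divergent series such that no pluripolar set contains all the curves along which it converges.
\end{Corollary}

\begin{proof}
Apply Theorem~\ref{curves} with $K=\{0\}$, $k=1$, and every $T_m$ equal to the set of graphs $t\mapsto(t,ts)$, $s\in\CC^{n-1}$, $|s|\le1$. The resulting series converges along no line. Write each $a\in\cA_1$ as $a(t)=(t,t\,b_a(t))$, and put $Z_t=\{b_a(t):a\in\cA_1\}$. These sets are compact, and $Z_0$ is the closed unit ball.

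For each $q$, choose $m_q$ members $a$ of $\cA_1$ such that the points $b_a(0)$ realize $V_q(Z_0)$. Let $D_q(t)$ be the Vandermonde determinant of the corresponding points $b_a(t)$. The subharmonic functions $w_q=l_q^{-1}\log|D_q|$ are uniformly bounded above on $\Delta$, since $|D_q|\le m_q!\,C^{l_q}$ there. Also $w_q(0)\to\log\tau(Z_0)>-\infty$. By the sub-mean value inequality and Fatou's lemma, $\limsup_q w_q(t)>-\infty$ for almost every $t\in\Delta$. For such $t$ we have $\tau(Z_t)>0$, so $Z_t$ is not pluripolar.

Let $u$ be plurisubharmonic on $\CC^n$, and suppose that the germ of every $a\in\cA_1$ lies in $\{u=-\infty\}$. Then $u\circ a\equiv-\infty$ on $\CC$. Hence $u=-\infty$ on the hyperplane $\{z_1=t\}$ for almost every $t\in\Delta$, and $u\equiv-\infty$. The assertion now follows from Josefson's theorem.
\end{proof}

It matters here that $f\circ\gamma$ is arranged in powers of $t$. If the homogeneous expansion of $f$ converges at the points of a non-pluripolar set, then $f$ converges, by \cite{LM}.

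\section{Convergence Sets of Hypersurfaces}

Let $H^\infty(U)$ be the space of bounded holomorphic functions on $U$, with the supremum norm. The next theorem contains the existence part of the theorem of \cite{FMN}, where all the defining functions lie on one affine complex line.

\begin{Theorem}\label{family}
For $m=1,2,\dots$, let $U_m$ be a ball, and let $S_m\subset H^\infty(U_m)\setminus\{0\}$ be a nonempty compact set of logarithmic capacity zero whose members vanish at $0$. Put $S=\bigcup_mS_m$. Then there is a divergent series $f$ such that, for every germ $\vp$, the following are equivalent:

(i) $f$ converges along $\vp$;

(ii) $\vp$ lies in the union of the zero sets of the members of $S$;

(iii) $a\circ\vp\equiv0$ for some $a\in S$.
\end{Theorem}

\begin{proof}
Let $Y_m$ be the union of the zero sets of the members of $S_m$. It is closed in $U_m$. Take a measure $\mu_m$ on $S_m$ as in Lemma~\ref{evans}, and put
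$$u_m(z)=\int\log|a(z)|\,d\mu_m(a).$$
This function is plurisubharmonic on $U_m$, or identically $-\infty$. It is finite off $Y_m$, since $S_m$ is compact. If $b\in S_m$ and $b(z)=0$, then $|a(z)|\le\|a-b\|$ for all $a$, so $u_m(z)=-\infty$. Thus $Y_m=\{u_m=-\infty\}$.

Suppose that $a\circ\vp\not\equiv0$ for all $a\in S_m$. For every small $r$, the integral of $\log|a\circ\vp|$ over $B^d(r)$ is a finite continuous function of $a\in S_m$, so it is bounded below. By Fubini's theorem, $u_m\circ\vp\not\equiv-\infty$ on $B^d(r)$. Hence $\vp$ does not lie in $Y_m$. Taking for $\vp$ the identity, we see that $Y_m$ is complete pluripolar. The theorem now follows from Corollary~\ref{complete}.
\end{proof}

Let $\cI_k$ be the set of irreducible hypersurfaces of degree $k$ in $\PP^{n-1}$. It is an open subset of the projective space of forms of degree $k$. Fix a Hermitian product on these forms, and give $\cI_k$ the metric $\delta(a,b)=(1-|\langle a,b\rangle|^2)^{1/2}$, where $a$ and $b$ are defining forms of norm $1$. Put
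$$\Hyp(f)=\{V\in\textstyle\bigcup_k\cI_k:\ V\subset\Conv(f)\}.$$
By Hartogs' theorem, a hyperplane $V$ belongs to $\Hyp(f)$ if and only if the restriction of $f$ to $\tilde V$ converges. The necessity part of the next theorem adapts Kaufman's energy argument for projections \cite{Ka}.

\begin{Theorem}\label{hyp}
A set $S\subset\bigcup_k\cI_k$ equals $\Hyp(f)$ for some divergent series $f$ if and only if each $S\cap\cI_k$ is a countable union of compact sets of logarithmic capacity zero.
\end{Theorem}

\begin{proof}
Suppose that $S$ satisfies the condition. If $S$ is empty, take $f$ with $\Conv(f)=\emptyset$. Otherwise split $S$ into countably many compact sets of capacity zero, on each of which some coefficient of the defining form can be normalized to $1$. On each piece $\delta$ is equivalent to the distance in $H^\infty(B(1))$. Theorem~\ref{family} gives a divergent $f$ with $\Conv(f)=\bigcup_{V\in S}V$, so $S\subset\Hyp(f)$. Let $V\in\Hyp(f)$, and let $\chi(w)$ parametrize $\tilde V$ near a smooth point. The germ $(t,w)\mapsto t\chi(w)$ satisfies (ii) of Theorem~\ref{family}, hence (iii). So a member of $S$ contains an open piece of $V$. By irreducibility, $V\in S$.

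Conversely, let $f=\sum P_j$ be divergent, with $P_j$ homogeneous of degree $j$, and fix $k$. Put
$$S_l=\{V\in\cI_k:\ |P_j(z)|\le l^j|z|^j\text{ for all }z\in\tilde V,\ j\ge1\}.$$
By Hurwitz's theorem $S_l$ is closed in $\cI_k$, so it is a countable union of compact sets. Clearly $S_l\subset\Hyp(f)$.

Let $V\in\Hyp(f)\cap\cI_k$. Choose linear coordinates $(z',z_n)$ in which a defining form of $V$ is monic of degree $k$ in $z_n$. For $1\le i\le k$, let $\sigma_{j,i}(z')$ be the $i$-th elementary symmetric function of the values of $P_j$ at the $k$ points of $\tilde V$ above $z'$, counted with multiplicity. It is a homogeneous polynomial of degree $ij$. For each $i$, the series $\sum_j\sigma_{j,i}$ converges along every line. By Hartogs' theorem, $|\sigma_{j,i}(z')|\le(C|z'|)^{ij}$ for $j\ge1$. Therefore $|P_j|\le2\max_i|\sigma_{j,i}|^{1/i}\le2(C|z'|)^j$ on $\tilde V$. This proves that $\Hyp(f)\cap\cI_k=\bigcup_lS_l$.

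It remains to show that no compact set $S'\subset\Hyp(f)\cap\cI_k$ carries a probability measure $\mu$ with $\iint\log\delta\,d\mu\,d\mu>-\infty$. Suppose that one does. For unit forms $a,b$ of degree $k$ and for $p,q\in\CC^n$, let $\rho_{a,b}(p,q)$ be the resultant of the binary forms $a(xp+yq)$ and $b(xp+yq)$. It is a polynomial in $(p,q)$ of bounded degree; let $\|\rho_{a,b}\|$ be the Euclidean norm of its coefficients. If $a$ and $b$ define distinct members of $\cI_k$, then some projective line misses $\{a=b=0\}$, so $\rho_{a,b}\not\equiv0$. The set $S'$ is contained in a compact semialgebraic subset of $\cI_k$. Hence the \L ojasiewicz inequality \cite[Section 2.6]{BCR} gives constants $C$ and $N$ with
$$\delta(a,b)^N\le C\|\rho_{a,b}\|\qquad\text{on }S'\times S'.$$
For polynomials $\rho$ of bounded degree, the mean of $\log|\rho|$ over the unit ball of $\CC^{2n}$ is at least $\log\|\rho\|-C'$. By Fubini's theorem,
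\begin{equation}\label{energy}
\iint\log|\rho_{a,b}(p,q)|\,d\mu(a)\,d\mu(b)>-\infty
\end{equation}
for almost every $(p,q)$ in that ball.

Fix such a pair, with $p$ and $q$ linearly independent. For $\mu$-almost every $a$, the form $a(xp+yq)$ is not identically zero; let $\alpha_1(a),\dots,\alpha_k(a)$ be its zeros in $\PP^1$. The product formula for the resultant gives
$$|\rho_{a,b}(p,q)|\le C''\prod_{i,l}\operatorname{dist}(\alpha_i(a),\alpha_l(b)),$$
where $\operatorname{dist}$ is the chordal distance. By (\ref{energy}), the $\mu$-average of the counting measures of these zeros has finite logarithmic energy. It is carried by the convergence set of the series $f(xp+yq)$ in two variables. That set is therefore not polar, and by Lelong's theorem \cite{Le} the series $f(xp+yq)$ converges. Thus $[p]\in\Conv(f)$ for almost every $p$. This is impossible, since $\Conv(f)$ is pluripolar \cite{LM}.
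\end{proof}

\begin{Corollary}
A set of hyperplanes through the origin of $\CC^n$ is the set of all hyperplanes on which some divergent series converges if and only if it is a countable union of compact subsets of the dual projective space that have logarithmic capacity zero for the metric $\delta$.
\end{Corollary}

\end{document}
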